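\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Rr}{{\mathbb R}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\Pp}{{\mathbb P}}
\newcommand{\Ee}{{\mathbb E}}
\newcommand{\dd}{\,{\rm d}}

\begin{document}
\title{\large\bf A finite-range mechanism of coexisting diagonal and off-diagonal long-range order in continuous space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
S\"ut\H o proved that the ground state of a translation-invariant Bose gas can show Bose-Einstein condensation together with periodic order in both the one- and the two-body density matrix. His interaction is of mean-field type: its range is the size of the system and its strength is the inverse volume. We obtain the same three kinds of order for a fixed interaction of finite range. For any Bravais lattice in dimension $d\geq3$ and any compact interval of positive densities, we construct a smooth, stable, translation-invariant interaction whose unique ground state has a condensate fraction as close to one as we please. At prescribed reciprocal lattice vectors it has macroscopic peaks in both the structure factor and the momentum distribution. The price is that the interaction is a specially designed many-body potential. We also determine the exact critical density of the mean-field model and show that its transition is continuous.
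\end{abstract}

\section{Introduction}

Whether identical bosons can form a crystal and a condensate at the same time has been debated since the work of Penrose and Onsager \cite{PO}. The question is hardest in continuous space without an external field. There, diagonal long-range order (DLRO) and Bose-Einstein condensation (BEC) each involve the breakdown of a continuous symmetry. Two lines of argument suggest that the answer is yes.

The first is the theory of coherent crystals \cite{Gro,KN}, whose period is fixed by the interaction rather than by the density. S\"ut\H o \cite{Su} gave it a rigorous many-body form for the pair potential
\begin{equation}\label{mf}
u_\Lambda(x)=\frac{2b}{V}\sum_{j=1}^d\cos qx_j,\qquad b<0,
\end{equation}
on a torus of volume $V$. In units $\hbar^2/2m=1$, he showed that for densities $\rho>(e/4)q^2/|b|$ the ground state has BEC and DLRO. He also found a macroscopic occupation of nonzero momenta, which he named structural long-range order (SLRO) and proposed as a general signature of supersolids.

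Mean-field systems have since become well understood. Lewin, Nam and Rougerie \cite{LNR} justified Hartree theory in great generality. Chavanis \cite{Cha} studied the Hartree equation for the cosine interaction and found numerically a continuous transition. Lewin and Nam \cite{LN} proved that infinite Gross-Pitaevskii ground states break translation invariance at high density if the Fourier transform of the potential changes sign. In these settings each particle interacts weakly with a diverging number of others. The long-wavelength fluctuations that threaten order in a short-range system are therefore absent. For a fixed short-range interaction, a proof of BEC in the thermodynamic limit was announced recently for dilute hard spheres \cite{OAI}. That work does not concern crystalline order.

The second line is due to Chester \cite{Che}. The square of a Jastrow wave function is a classical Boltzmann weight. Such a wave function has BEC by an argument of Penrose and Onsager and of Reatto \cite{PO,Re}, and it is the ground state of a Hamiltonian that can be written down explicitly, see \cite{BdC}. If the classical system crystallizes, the quantum one is a supersolid. Chester took the crystallization for granted. One can avoid this assumption by inserting a periodic factor in the wave function \cite{ZW} or by working on a lattice \cite{HK}, but then continuous translation invariance is lost from the start.

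In this paper we carry Chester's strategy through for a wave function with many-body correlations of finite range, and we prove SLRO as well. We know of no published proof that BEC and DLRO coexist for a translation-invariant interaction of finite range in continuous space.

The idea is to let small clusters of particles carry angles. With all other coordinates frozen, these angles are distributed exactly as in a ferromagnet of plane rotators, twisted by a wave vector $q$. Ferromagnetic order then makes the orientation of the clusters wind periodically in space, and this modulates both the density and the condensate. To control the rotators we use Ginibre's inequality \cite{Gin}, the infrared bound \cite{FSS}, and a comparison of quenched with annealed dilution that we take from Dario and Garban \cite{DG}. Comparing a magnetic fluid with a lattice magnet is an older idea, see \cite{GG}. We do not settle the problem for pair potentials.

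Section 2 fixes the class of interactions and states the tools. In Section 3 we sharpen S\"ut\H o's theorem within his own model. Section 4 presents the finite-range model and the main theorem. Section 5 discusses its scope.

\section{Soft local interactions and the signatures of order}

Let $B\subset\Rr^d$ be a Bravais lattice and $B^*$ its reciprocal. For a large integer $L$ we put $N$ spinless bosons on the torus $\Lambda=\Rr^d/LB$ of volume $V$, with Hamiltonian
\begin{equation}\label{H}
H_\Lambda=-\sum_{i=1}^N\Delta_i+W(X),\qquad X=(x_1,\dots,x_N).
\end{equation}
We identify $X$ with the set of its points when convenient.

\medskip\noindent
\textbf{Definition.} $W$ is a \emph{soft local interaction} if there are constants $R_0,c_0$ and a function $w$, all independent of $N$ and $\Lambda$, such that on every sufficiently large torus
\[
W(X)=\sum_{x\in X}w\big(\{y-x:\ y\in X,\ |y-x|<R_0\}\big),\qquad |W(X)|\leq c_0N,
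\]
and $W$ is infinitely differentiable on $\Lambda^N$.

\medskip
Such an interaction has finite range and is invariant under all translations. Let $N_k=a_k^*a_k$ be the occupation number of the plane wave of wave vector $k$, and let
\[
S(k)=\frac1N\Big\langle\Big|\sum_{i=1}^Ne^{-ik\cdot x_i}\Big|^2\Big\rangle
\]
be the structure factor in the ground state. As in \cite{Su}, BEC means that $\langle N_0\rangle$ is of order $N$, and DLRO that $S(k)$ is of order $N$ for some fixed $k\neq0$. If $\langle N_k\rangle$ is of order $N$ for a fixed $k\ne0$, then every weak limit of the momentum distribution $V^{-1}\sum_{k'}\langle N_{k'}\rangle\delta_{k'}$ has an atom at $k$. This is SLRO.

Let $F$ be a smooth, real, symmetric function on $\Lambda^N$ and put
\begin{equation}\label{parent}
W=\sum_i\Big(\tfrac14|\nabla_iF|^2-\tfrac12\Delta_iF\Big),\qquad
\Phi=Z_N^{-1/2}e^{-F/2},\qquad Z_N=\int_{\Lambda^N}e^{-F}.
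\end{equation}
Integration by parts gives the familiar identity
\begin{equation}\label{gsr}
\langle f\Phi|H_\Lambda|f\Phi\rangle=\sum_i\int|\nabla_if|^2\Phi^2 .
\end{equation}
Thus $\Phi$ is the unique ground state and has energy zero. We write $\Pp$ and $\Ee$ for probability and expectation with respect to $\Phi^2$.

We shall need two classical results.

\emph{Ginibre's inequality} \cite{Gin}. Let $[\,\cdot\,]_K$ denote the average over finitely many angles with weight $\exp\sum_{\{a,a'\}}K_{aa'}\cos(\varphi_a-\varphi_{a'})$, where all $K_{aa'}\geq0$. Then
\[
[e^{i(\varphi_a-\varphi_{a'})}]_K=[\cos(\varphi_a-\varphi_{a'})]_K
\]
is nonnegative and nondecreasing in every coupling.

\emph{The infrared bound} \cite{FSS}. Let $n$ be even. Consider spins $\sigma_u\in\Rr^2$, $u\in(\Zz/n\Zz)^d$, with a common compactly supported a priori law and the weight $\exp(\beta\sum\sigma_u\cdot\sigma_{u'})$, the sum running over nearest-neighbor bonds. For every nonzero dual vector $k$,
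\begin{equation}\label{IR}
n^{-d}\Big\langle\Big|\sum_ue^{ik\cdot u}\sigma_u\Big|^2\Big\rangle\leq\frac{1}{\beta\sum_{i=1}^d(1-\cos k_i)} .
\end{equation}
For $d\geq3$ we fix $\beta=\beta(d)$ so large that the right-hand side, summed over $k\neq0$, is at most $n^d/4$ for all $n$. We set $\delta=(1+e^{2d\beta})^{-1}$.

\section{The exact threshold of the mean-field model}

This section is independent of the main theorem. It combines \cite{LNR} with an elementary inequality. The critical value agrees with the one found at the Hartree level in \cite{Cha}. Let $\nu_0$ be any limit point of $\langle N_0\rangle/V$ as $N,V\to\infty$ with $N/V\to\rho$.

\medskip\noindent
\textbf{Proposition.} For the interaction (\ref{mf}) let $\rho_c=q^2/(2|b|)$. If $\rho\leq\rho_c$, then $\nu_0=\rho$ and there is neither DLRO nor SLRO. If $\rho>\rho_c$, then BEC, DLRO and SLRO all occur, and
\[
0<\rho-\nu_0\leq\frac{8d}{7}(\rho-\rho_c).
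\]

\noindent
\emph{Proof.} The ground state is $(2\pi/q)\Zz^d$-periodic in each variable (\cite{Su}, point 2 of the proof). It is therefore the ground state of $N$ bosons on one period cell, with a bounded interaction of strength proportional to $1/N$. For such confined systems the normalized reduced density matrices converge in trace norm, along subsequences, to those of a mixture of product states built on Hartree minimizers (\cite{LNR}, Section 3). Here the Hartree functional is $\sum_j{\cal E}_j$, where
\[
{\cal E}_j(\psi)=\int|\partial_j\psi|^2-|b|\rho|m_j|^2,\qquad m_j=\int e^{iqx_j}|\psi|^2,\qquad \int|\psi|^2=1 .
\]

Let $\xi_n$ be the norm of the component of $\psi$ with momentum $nq$ in direction $j$. Then $|m_j|\leq\sum_n\xi_n\xi_{n+1}$. Hence ${\cal E}_j(\psi)\geq e_1$, where $e_1\leq0$ is the minimum for $d=1$. A product of one-dimensional minimizers attains this bound, so every minimizer has ${\cal E}_j=e_1$ for all $j$.

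Put $\tau_j=1-\xi_0^2$. By the Cauchy-Schwarz inequality,
\[
|m_j|^2\leq\Big(\sum_{n\neq0}\xi_n\xi_{n-{\rm sgn}\,n}\Big)^2
\leq\Big(2\xi_0^2+\frac{\tau_j}{4}\Big)\sum_nn^2\xi_n^2 ,
\]
and therefore
\[
{\cal E}_j\geq2|b|\Big(\rho_c-\rho+\frac78\rho\tau_j\Big)\sum_nn^2\xi_n^2 .
\]
Every minimizer thus satisfies $\rho\tau_j\leq\frac87\max\{\rho-\rho_c,0\}$. The squared norm of its nonconstant part is at most $\sum_j\tau_j$. This gives the upper bound on $\rho-\nu_0$, and shows that minimizers are constant for $\rho\leq\rho_c$.

If $\rho>\rho_c$, the choice $\xi_{\pm1}=s$, $\xi_0^2=1-2s^2$ gives $e_1\leq2q^2s^2-4|b|\rho s^2(1-2s^2)$, which is negative for small $s$. So $|m_j|$ is bounded away from zero on minimizers, and this is DLRO. Points 3 and 5 of the proof in \cite{Su} then yield $0<\nu_0<\rho$ and SLRO. $\Box$

\section{A finite-range model for coherent supersolids}

Fix $d\geq3$, nonzero vectors $q_1,\dots,q_p\in B^*$ (for instance a basis), densities $0<\rho_1<\rho_2$, and $\eta\in(0,1)$. The model has two lengths. The length $D$ will be chosen large, and afterwards $\ell\leq D/20$ will be chosen small. Let $\chi:[0,\infty)\to[0,1]$ be nonincreasing, equal to $1$ on $[0,3/4]$, equal to $0$ on $[1,\infty)$, and the square of a smooth function.

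\emph{Clusters.} Fix a unit vector $e$, and put $r=\ell/(10p)$ and $v_j=5jre$. Let $e_j=q_j/|q_j|$ and let $e_j'$ be a unit vector orthogonal to $e_j$. Define the rings
\[
T_j=\{v_j+t(e_j\cos\theta+e_j'\sin\theta)+z:\ r<t<2r,\ z\perp e_j,e_j',\ |z|<r\},
\]
where $\theta$ runs over the circle. They are disjoint and lie in $\{y:|y|<\ell,\ e\cdot y>0\}$.

A \emph{cluster} of a configuration $X$ is a tuple $C=(y_0,\dots,y_p)$ of its particles with $y_j-y_0\in T_j$ for $j=1,\dots,p$. We call $y_0$ the \emph{anchor} and $y_j$ the $j$th \emph{satellite}. A set of $p+1$ particles forms at most one cluster, because the anchor has the smallest $e$-coordinate and the rings are disjoint. Let $\theta_j(C)$ be the angle of $y_j-y_0$ in $T_j$, and set
\[
\varphi_j(C)=\theta_j(C)-q_j\cdot y_0\pmod{2\pi}.
\]
To \emph{turn} a satellite means to change its angle $\theta$ and nothing else. Turning by a given angle preserves Lebesgue measure.

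\emph{Weights.} Choose smooth functions $A_j,A_j^+$ with values in $[0,1]$, compactly supported in $T_j$ and independent of $\theta$. We require that $A_j=1$ on at least half of the volume of $T_j$, and that $A_j^+=1$ on the support of $A_j$. Writing $y_0'$ for the anchor of $C'$, define
\begin{align*}
s_a(C)&=\sum_{y\in X\setminus C}\chi(|y-y_0|/a),\\
\kappa(C)&=\chi\big(s_{4\ell}(C)\big)\prod_jA_j^+(y_j-y_0),\\
g(C)&=\chi\big(s_{12\ell}(C)\big)\,
\chi\Big(\sum_{C'\neq C}\kappa(C')\,\chi(|y_0'-y_0|/D)\Big)\prod_jA_j(y_j-y_0).
\end{align*}
Both weights are taken to be zero on tuples that are not clusters. We call $C$ \emph{active} if $g(C)>0$. Two facts follow directly from the definitions.

\begin{itemize}
\item[(a)] If $\kappa(C)>0$, every particle outside $C$ is farther than $3\ell$ from the anchor.
\item[(b)] If $C$ is active, every particle outside $C$ is farther than $9\ell$ from the anchor, and $\kappa(C)=1$. Moreover, no other cluster with $\kappa=1$ has its anchor within $3D/4$ of that of $C$.
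\end{itemize}

\emph{The interaction.} For large $L$ we can divide $\Lambda$ into $n^d$ congruent parallelepipeds $Q_u$, $u\in(\Zz/n\Zz)^d$, with $n$ even. We do so in such a way that each of these \emph{cells} contains the ball of radius $4D$ about its center and has diameter at most $c_BD$, where $c_B$ depends only on $B$. The cells serve only in the proof. Put $R=3c_BD$, $\lambda=(pd+1)\ln(1/\ell)$ and
\[
K_{CC'}=4\beta\,g(C)g(C')\,\chi(|y_0-y_0'|/R).
\]
Our model is (\ref{H}), with $W$ obtained through (\ref{parent}) from
\begin{equation}\label{F}
F(X)=-\lambda\sum_C\big(1-\chi(g(C))\big)
-\sum_{\{C,C'\}}K_{CC'}\sum_{j=1}^p\cos\big(\varphi_j(C)-\varphi_j(C')\big).
\end{equation}
The first sum favors the presence of active clusters. The second, over pairs of distinct clusters, aligns them. Only differences of positions enter, so $F$ is translation invariant. It is also symmetric in the particles.

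\medskip\noindent
\textbf{Theorem.} The lengths $D$ and $\ell$ can be chosen so that $W$ is a soft local interaction with the following property. There is a $c>0$ such that, for all sufficiently large $L$ and all $N$ with $\rho_1\leq N/V\leq\rho_2$, the unique ground state of $H_\Lambda$ satisfies
\[
\langle N_0\rangle\geq(1-\eta)N,\qquad S(q_j)\geq cN,\qquad\langle N_{q_j}\rangle\geq cN
\qquad(j=1,\dots,p).
\]
Thus BEC, DLRO and SLRO coexist at every density in $[\rho_1,\rho_2]$.

\medskip\noindent
\emph{Proof.} Throughout, constants are independent of $N$ and $V$, and $L$ is large.

\medskip\noindent
1. \emph{Locality and bounds.} Changing the configuration inside a set $G$ affects $\kappa(C)$ only if the anchor of $C$ is within $4\ell$ of $G$. It affects $g(C)$ only if the anchor is within $D+4\ell$ of $G$. Hence the $i$th term of $W$ depends only on the relative positions of the particles within $R_0=R+4D$ of $x_i$. The function $F$ is smooth, being a finite sum of smooth functions indexed by tuples of particle labels.

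By (b), active anchors are more than $3D/4$ apart, and $R/D$ is fixed. So there is a $c_1$, \emph{independent of $D$ and $\ell$}, such that
\begin{equation}\label{Fbound}
|F|\leq c_1(\lambda+1)V/D^d ,
\end{equation}
and such that the terms of the second sum in (\ref{F}) involving a cluster anchored in a given cell have total modulus at most $c_1$. For the same reasons, adding one particle changes $F$ by at most a constant $c_2$, which may depend on $D$ and $\ell$.

It remains to bound $W$. Call $C$ relevant if $s_{4\ell}(C)<1$. Only relevant clusters contribute to $F$ and its derivatives. They satisfy the conclusion of (a), so they are disjoint and their anchors are more than $3\ell$ apart. Each particle therefore enters a bounded number of contributing terms of $F$. Each such term is a function, with bounded derivatives, of the coordinates of boundedly many relevant clusters and of their sums $s_{4\ell}$, $s_{12\ell}$. It does not vary with such a sum $s$ when $s\geq1$.

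The derivatives of $s=s_a(C)$ with respect to a particle other than the anchor are bounded. Let $n_C$ be the number of particles within $12\ell$ of the anchor. Since $|\chi'|^2\leq{\rm const}\cdot\chi$, for $s<1$ the derivatives with respect to the anchor obey
\[
|\Delta s|\leq{\rm const}\cdot n_C,\qquad|\nabla s|^2\leq{\rm const}\cdot n_Cs\leq{\rm const}\cdot n_C .
\]
The sum of $n_C$ over relevant clusters is at most a constant times $N$. This proves $|W|\leq c_0N$.

\medskip\noindent
2. \emph{Satellites of active clusters turn freely.} Let $C$ be active in $X$, with anchor $y_0$. Let $\tilde X$ be either $X$, or $X$ with one particle $x$ added or deleted. We claim:

\begin{itemize}
\item[(c)] Whatever the angles of the satellites of $C$, every cluster $C'\neq C$ of $\tilde X$ with $\kappa(C')>0$ is disjoint from $C$, and its anchor is farther than $8\ell$ from $y_0$.
\item[(d)] Turning a satellite of $C$ changes none of the weights $\kappa$ and $g$ in $\tilde X$.
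\end{itemize}

Suppose that such a $C'$ shares a particle with $C$. Its anchor is then within $2\ell$ of $y_0$. If $C\subset\tilde X$, all particles of $C$ are within $3\ell$ of that anchor, and (a) forces $C'=C$. If a member of $C$ has been deleted, $C'$ must contain a particle of $X\setminus C$ within $3\ell$ of $y_0$, contrary to (b). So $C'$ is disjoint from $C$. Having at least two particles, it contains one from $X\setminus C$, and that one is farther than $9\ell$ from $y_0$. This proves (c).

By (c), the satellites of $C$ do not enter $s_{4\ell}(C')$. Since $\kappa(C)$ does not involve their angles, all the $\kappa$ are unchanged by turning, and so is $g(C)$. Another weight $g(C')$ could change only through $s_{12\ell}(C')$, which requires the anchor of $C'$ to be within $13\ell<3D/4$ of $y_0$. We show that such a $C'$ is never active in $\tilde X$.

If it were, then $\kappa(C')=1$ in $\tilde X$, and by (b) $\kappa(C)\neq1$ in $\tilde X$. The latter is possible only if $x$ is a deleted member of $C$, or an added particle within $4\ell$ of $y_0$. In both cases $x$ is farther than $4\ell$ from the anchor of $C'$, by (c). Then $\kappa(C')=1$ also in $X$. This contradicts (b) for $C$, and (d) is proved.

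\medskip\noindent
3. \emph{Condensation.} Call a particle \emph{isolated} if it is farther than $12\ell$ from all others. Adding or deleting an isolated particle changes no weight and does not change $F$. Let $\omega$ be the volume of a ball of radius $12\ell$, and take $\ell$ so small that $\rho_2\omega\leq\eta/4$. Let $U$ be the event that fewer than $\eta N/2$ particles are non-isolated.

On the complement $U^c$, either at least $\eta N/4$ particles are within $12\ell$ of a particle of smaller label, or the same holds with ``larger''. For independent uniform points, $h$ specified particles have the first property with probability at most $(\rho_2\omega)^h$, and likewise for the second. With (\ref{Fbound}) this gives
\[
\Pp(U^c)\leq\exp\Big(\frac{2c_1(\lambda+1)N}{\rho_1D^d}\Big)\,2^{N+1}(\rho_2\omega)^{\eta N/4}.
\]
We now fix $D$ so that $2c_1(pd+1)/(\rho_1D^d)\leq\eta d/8$. The right-hand side is then at most $({\rm const}\cdot\ell^{\eta d/8})^N$, with a constant independent of $\ell$. For small $\ell$,
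\begin{equation}\label{U}
\Pp(U^c)\leq e^{-N}.
\end{equation}

For $Y\in\Lambda^{N-1}$ let $V_Y\geq(1-\eta/4)V$ be the volume of the set of points farther than $12\ell$ from $Y$. As in the free-volume argument of \cite{PO},
\begin{align*}
\frac{\langle N_0\rangle}{N}&=\frac1{VZ_N}\int\Big(\int e^{-F(x,Y)/2}\dd x\Big)^2\dd Y
\geq\frac1{VZ_N}\int V_Y^2\,e^{-F(Y)}\dd Y\\
&\geq\Big(1-\frac\eta4\Big)\Pp(x_1\mbox{ is isolated})
\geq\Big(1-\frac\eta4\Big)\Big(1-\frac\eta2\Big)(1-e^{-N})\geq1-\eta .
\end{align*}
Restricting one particle to the free volume also shows that
\begin{equation}\label{Z}
Z_N\geq VZ_{N-1}/2 .
\end{equation}

\medskip\noindent
4. \emph{Most cells contain an active cluster.} Call a cell \emph{good} if it contains the anchor of a cluster with $g>3/4$, and \emph{bad} otherwise. Fix a cell $Q$ and an event $\Omega$ determined by which of the other cells are good. We show that for small $\ell$
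\begin{equation}\label{bad}
\Pp(\Omega\cap U\cap\{Q\mbox{ bad}\})\leq\frac\delta2\,\Pp(\Omega).
\end{equation}

Let $G$ be the ball of radius $2D$ about the center of $Q$. Write $F=F_{\rm in}+F_{\rm out}$, where $F_{\rm out}$ collects the terms of (\ref{F}) involving no cluster anchored in $Q$. By point 1, $F_{\rm out}$ and the indicator $1_\Omega$ depend only on the particles outside $G$. Neither is affected by adding or deleting an isolated particle.

If $Q$ is bad, then $|F_{\rm in}|\leq c_1$. Suppose instead that the content of $G$ is a single cluster with $\prod_jA_j=1$, anchored within $D/2$ of the center. This cluster has $g=1$, so $F_{\rm in}\leq c_1-\lambda$. The set of such clusters has measure $\mu\geq{\rm const}\cdot D^d\ell^{pd}$.

For $0\leq h\leq N-p-1$ put $N'=N-h-p-1$ and
\[
I_h=\frac1{N'!}\int_{(\Lambda\setminus G)^{N'}}1_\Omega(Y)\,e^{-F_{\rm out}(Y)}\dd Y .
\]
Let $P_h$ be the probability that the event on the left of (\ref{bad}) occurs with exactly $h$ particles in $G$. The ball $G$ holds a bounded number of isolated particles. On $U$, therefore, at least $N/3$ isolated particles lie outside $G$. In particular only the above values of $h$ occur, and we can select $p+1$ of these isolated particles in at least $(N/4)^{p+1}/(p+1)!$ ways. Integrating out the selected particles and those in $G$, we get
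\begin{equation}\label{up}
\frac{Z_N}{N!}P_h\leq e^{c_1}\Big(\frac{4V}{N}\Big)^{p+1}\frac{|G|^h}{h!}\,I_h .
\end{equation}

Conversely, start from $Y$ and put into $G$ a cluster of the kind just described. Then add $h$ isolated particles outside $G$, one after the other. Each of them has a volume at least $V-|G|-N\omega\geq V/2$ at its disposal. In the resulting configuration there are at most $N^h/h!$ candidates for the set of these $h$ particles. Hence
\begin{equation}\label{down}
\frac{N^h}{h!}\,\frac{Z_N}{N!}\,\Pp(\Omega)\geq e^{\lambda-c_1}\mu\,\frac{(V/2)^h}{h!}\,I_h .
\end{equation}
Combining (\ref{up}) and (\ref{down}) and summing over $h$,
\[
\sum_hP_h\leq\frac{e^{-\lambda}}{\mu}\,e^{2c_1+2\rho_2|G|}\,(4/\rho_1)^{p+1}\,\Pp(\Omega).
\]
Since $e^{-\lambda}=\ell^{pd+1}$ and $D$ is already fixed, the prefactor is $O(\ell)$. This proves (\ref{bad}). We now fix $\ell$, requiring also that $\ell|q_j|\leq1$ for all $j$.

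Let $\gamma_u$ be the indicator that $Q_u$ is good, and reveal these variables in some fixed order. By (\ref{bad}),
\[
\Pp(\gamma_u=0\mid\mbox{past})\leq\delta/2+\Pp(U^c\mid\mbox{past}).
\]
By (\ref{U}) and Markov's inequality, the last term is at most $\delta/2$ for all $u$, except with probability $2n^de^{-N}/\delta$. Generate the $\gamma_u$ successively from independent uniform variables. Comparing the same uniform variables with $\delta$ yields independent $\gamma_u'\in\{0,1\}$ of mean $1-\delta$, such that $\gamma_u\geq\gamma_u'$ for all $u$ with probability $1-o(1)$.

\medskip\noindent
5. \emph{Order of the rotators.} Attach one angle $\varphi_C$ to each active cluster of $X$, and define
\[
M(X)=\sum_{C,C'\ \rm active}[\cos(\varphi_C-\varphi_{C'})]_{K/2}.
\]
We claim that for some $c_3>0$
\begin{equation}\label{M}
\Ee M\geq c_3V^2 .
\end{equation}

For a $\{0,1\}$-valued field $\gamma$ on $(\Zz/n\Zz)^d$ put
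\[
\Gamma(\gamma)=\sum_{u,u'}\gamma_u\gamma_{u'}[\cos(\varphi_u-\varphi_{u'})],
\]
the average being taken with the nearest-neighbor couplings $\beta\gamma_u\gamma_{u'}$. By Ginibre's inequality $\Gamma$ is nondecreasing, and $0\leq\Gamma\leq n^{2d}$. Select in each good cell one cluster with $g>3/4$. Two selected clusters in neighboring cells have $K_{CC'}/2\geq2\beta(3/4)^2>\beta$. So Ginibre's inequality also gives $M\geq\Gamma(\gamma)$, and by point 4
\[
\Ee M\geq\Ee\,\Gamma(\gamma')-o(n^{2d}).
\]

Following \cite{DG}, we compare $\gamma'$ with an annealed field. In the spin system of (\ref{IR}) take $\sigma_u=\gamma_u''(\cos\varphi_u,\sin\varphi_u)$, where a priori $\gamma_u''$ is uniform on $\{0,1\}$ and $\varphi_u$ is uniform on the circle. Given the other spins, the odds of $\gamma_u''=1$ against $\gamma_u''=0$ equal the circular average of $e^{\beta a\cos\varphi}$ for some $a\in[0,2d]$. They lie in $[1,e^{2d\beta}]$. So the conditional probability of $\gamma_u''=1$ lies in $[1/2,1-\delta]$.

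The upper bound shows that $\gamma'$ stochastically dominates $\gamma''$. The lower bound gives $\langle|\sigma_u|^2\rangle\geq1/2$. By Parseval's identity, (\ref{IR}) and the choice of $\beta$,
\[
\Ee\,\Gamma(\gamma')\geq\langle\Gamma(\gamma'')\rangle=\Big\langle\Big|\sum_u\sigma_u\Big|^2\Big\rangle\geq\Big(\frac12-\frac14\Big)n^{2d}.
\]
Since $n^d$ is at least a constant times $V$, (\ref{M}) follows.

\medskip\noindent
6. \emph{Diagonal order.} Fix $j$ and write $q=q_j$ and $\varphi_C=\varphi_j(C)$. Partition $\Lambda^N$ according to which tuples of labels form active clusters. By (d), turning the $j$th satellites of these clusters preserves each part of the partition, Lebesgue measure and all the weights. Under such turns $F$ changes only through $-\sum K_{CC'}\cos(\varphi_C-\varphi_{C'})$. Thus, conditionally on all other coordinates, the angles $\varphi_C$ have the law $[\,\cdot\,]_K$.

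Let $y$ be the $j$th satellite of $C$, with ring coordinates $t,\theta,z$. Then $q\cdot y=q\cdot y_0+q\cdot v_j+|q|t\cos\theta$. In terms of Bessel functions, $e^{-ia\cos\theta}=\sum_{l\in\Zz}(-i)^lJ_l(a)e^{il\theta}$. The term $l=1$ of $e^{-iq\cdot y}$ is therefore
\begin{equation}\label{form}
\zeta f_C\,e^{i\varphi_C},\qquad\zeta=-ie^{-iq\cdot v_j},\qquad f_C=J_1(|q|t)\geq f:=|q|r/4 .
\end{equation}
Here we used $J_1(a)\geq a/4$ for $0\leq a\leq1$. The phase $\zeta$ is the same for all clusters.

The law $[\,\cdot\,]_K$ is invariant under a common shift of all the angles. Different harmonics with respect to this shift are therefore orthogonal. The first harmonic of $\sum_ie^{-iq\cdot x_i}$ is $\zeta\sum_Cf_Ce^{i\varphi_C}$, the sum running over active clusters. Discarding the others and using Ginibre's inequality,
\[
NS(q)\geq\Ee\sum_{C,C'}f_Cf_{C'}[\cos(\varphi_C-\varphi_{C'})]_K\geq f^2\,\Ee M\geq f^2c_3V^2 .
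\]

\medskip\noindent
7. \emph{Structural order.} Write $X=(x,Y)$ with $Y\in\Lambda^{N-1}$, and define
\[
\Theta(Y)=\sum_{C'\ {\rm active\ in}\ Y}e^{i\varphi_{C'}},\qquad
I=\int_{\Lambda^N}\overline{\Theta(Y)}\,e^{-iq\cdot x}\,e^{-(F(X)+F(Y))/2}\dd X .
\]
The scalar product of $\Theta e^{-F/2}$ with $a_q\Phi$ is $(N/(VZ_N))^{1/2}I$. The squared norm of $\Theta e^{-F/2}$ is at most $N^2Z_{N-1}$. By the Cauchy-Schwarz inequality and (\ref{Z}),
\begin{equation}\label{Nq}
\langle N_q\rangle=\|a_q\Phi\|^2\geq\frac{|I|^2}{2NZ_N^2}.
\end{equation}

Let ${\cal A}$ be the set of clusters that are active in $X$ or in $Y$. By (c) they are pairwise disjoint. By (d), turning their $j$th satellites changes no weight in $X$ and none in $Y$. So we may average over their angles inside $I$, as in point 6. The couplings are now
\[
\bar K=\tfrac12\big(K(X)+K(Y)\big)\geq\tfrac12K(X).
\]

If $x$ is not the $j$th satellite of a cluster in ${\cal A}$, a common shift of the angles leaves $x$ fixed and multiplies $\Theta$ by a phase. The average then vanishes. Otherwise $x$ is the $j$th satellite of a cluster $C$, which must be active in $X$. Only the harmonic (\ref{form}) survives the common shift, and the average equals
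\[
\zeta f_C\sum_{C'\ {\rm active\ in}\ Y}[\cos(\varphi_C-\varphi_{C'})]_{\bar K}.
\]
Apart from the constant phase $\zeta$, every contribution to $I$ is thus nonnegative.

In the second case, deleting $x$ removes $\kappa(C)$ and, by (c), changes no other $\kappa$. It does not increase any sum $s_{12\ell}$. As $\chi$ is nonincreasing, every $C'\neq C$ that is active in $X$ remains active in $Y$. We keep only these terms, lower the couplings to $K(X)/2$, and use $F(Y)\leq F(X)+c_2$. Finally we average over which of the $N$ particles plays the role of $x$. The diagonal terms of $M$ add up to at most $N$, so
\[
|I|\geq f\,e^{-c_2/2}\,\frac{Z_N}{N}\,(\Ee M-N).
\]
By (\ref{M}) this is at least a positive constant times $NZ_N$. Then (\ref{Nq}) gives $\langle N_q\rangle\geq cN$, which completes the proof. $\Box$

\section{Concluding remarks}

\noindent
1. The wave vectors $q_j$ stay fixed while the density runs through an interval that may be taken arbitrarily wide. In this sense the ground state is a coherent crystal. The peaks of $S(k)$ and of $\langle N_k\rangle$ both come from the quantity $M$, with the same form factor (\ref{form}). The signature proposed in \cite{Su} therefore survives, in this model, the fluctuations present at finite range.

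\smallskip\noindent
2. The finite-volume ground state is translation invariant. The tendency to break this symmetry is visible in the spectrum. By (\ref{gsr}), the state $\sum_ie^{iq_j\cdot x_i}\Phi$, of total momentum $q_j$, has mean energy $|q_j|^2/S(q_j)=O(1/N)$.

\smallskip\noindent
3. The theorem is an existence result, and the interaction is not a realistic one. It is anisotropic, and we have no bound on the number of bodies it couples within its range. The order is carried by a small fraction of the particles, so the constant $c$ is small. We have not excluded further peaks outside $B^*$. The ground state energy vanishes for every $N$, as it does for any Hamiltonian of the form (\ref{parent}). We have not shown that the order persists under perturbations of $W$ or at positive temperature.

\smallskip\noindent
4. The many-body terms are what makes the invariance in point 2 of the proof exact. We see no analogue of this invariance for a Jastrow function built from pair factors, or for a Hamiltonian with a pair potential of finite range. The present argument does not decide these cases.

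\end{document}
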